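\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\div}{{\rm div}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Strongly continuous solutions of continuity equations]{A short proof of well-posedness for continuity equations in the class of strongly continuous solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Ambrosio, Crippa, Figalli and Spinolo on existence and uniqueness of strongly continuous solutions of the continuity equation, for nearly incompressible vector fields whose $BV$ regularity may be lost at the initial time. The solution comes directly from the Hahn--Banach theorem, with no approximate problems and no flows. Ambrosio's renormalization theorem is not assumed: we prove the one case that is needed. One hypothesis on the density turns out to be unnecessary, and the density can be allowed to vanish.
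\end{abstract}

\maketitle

\section{Introduction}
\subsection{Continuity equations with $BV$ vector fields}

The theory of the Cauchy problem
\begin{equation}\label{e:cauchy}
\begin{cases}
\partial_t u+\div(bu)=0 & \text{in $]0,+\infty[\times\R^d$}\\
u(0,\cdot)=\bar u
\end{cases}
\end{equation}
for nonsmooth $b$ goes back to DiPerna and Lions \cite{DL} in the Sobolev case, and to Ambrosio \cite{Amb} in the $BV$ case. In applications to conservation laws one has no bound on $\div b$. One knows instead that $b$ is nearly incompressible, which means that it transports a density $\rho$ bounded away from zero and infinity (see \cite{AD,DeL}). Uniqueness for general nearly incompressible $BV$ fields is a deep theorem of Bianchini and Bonicatto \cite{BB}, recently revisited in \cite{ABRV}.

If the $BV$ regularity holds only for positive times, bounded solutions of \eqref{e:cauchy} need not be unique, even when $\div b=0$. This was shown by Depauw \cite{Dep}; see \cite{Pit} for the resulting selection problem. The main result of Ambrosio, Crippa, Figalli and Spinolo \cite[Theorem~2.7]{ACFS} is that \eqref{e:cauchy} still has exactly one solution which is \emph{strongly} continuous in time, provided $\rho$ is strongly continuous and is also $BV$ for positive times. They applied it to the chromatography system and to the Keyfitz and Kranzer system. In this note we give a simpler proof of their theorem, with one hypothesis removed; the statement is Theorem~\ref{t:main}.

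\subsection{Comparison with earlier arguments}

The proof in \cite{ACFS}, the only one we know of, has three parts. We replace each of them.

The first and longest is the construction of a solution which attains the datum strongly. In \cite{ACFS} the datum is cut into pieces supported in cubes, and $\rho$ and $\rho b$ are mollified. The Jacobians of the approximate flows and of their inverses are then estimated, a modulus of continuity at $t=0$ is obtained by comparing the datum with a smooth function, and a limit is extracted by compactness. In Lemma~\ref{l:exist} we instead test the equation for $\rho$ once and apply the Hahn--Banach theorem. The main new point is to add an imaginary part to the datum, so that it lies on the boundary of the disc to which the solution is confined. Weak continuity at the initial time then implies strong continuity. The two underlying principles are classical: an estimate for the adjoint operator gives existence (see \cite{Lio}), and weak convergence to extreme points is strong (see \cite{Vis}).

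The second part is strong continuity at a positive time. In \cite{ACFS} the equation is frozen at that time and the renormalization theorem is applied to the frozen vector field, which requires a bound on $|D\rho(t,\cdot)|$, locally uniform in $t$. We restart the solution at that time and use uniqueness, so that this bound is not needed. The idea of deducing strong continuity from uniqueness is found in Bouchut and Crippa \cite{BC}; see also \cite[Theorem~2.14]{GKPZ}.

The third part is Ambrosio's renormalization theorem, which \cite{ACFS} quotes and applies, following \cite{AD}, to the space-time field $(\rho,\rho b)$. We need only to renormalize squares, and we prove this in Lemma~\ref{l:square}. That lemma is not new, and its proof combines known ideas: a two-point identity of the kind used by Duchon and Robert \cite{DR}, the optimization of the convolution kernel due to Bouchut \cite{Bou} and Ambrosio \cite{Amb}, and Alberti's choice of the kernel (see \cite[Section~2.6]{Cri}). De Rosa and Inversi \cite{DI} use a similar combination for the Euler equations. The argument needs neither the rank-one theorem nor a separate treatment of the absolutely continuous and singular parts of the derivative.

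\subsection{Plan of the paper}

Section~\ref{s:main} contains the two lemmas and the proof of the theorem. It relies only on textbook measure theory and functional analysis. In Section~\ref{s:cons} we recover the comparison principle, which in \cite{ACFS} is read off from the approximation scheme.

\subsection{Notation and conventions}

Throughout, $b:[0,+\infty[\times\R^d\to\R^d$ is bounded and measurable. We write $u(t)$ for $u(t,\cdot)$, and we set
$$
L:=\|b\|_{L^\infty},\qquad \T\phi:=\partial_t\phi+b\cdot\nabla\phi .
$$
A \emph{solution on $[s,+\infty[$} is a function $u\in L^\infty_\loc([s,+\infty[\times\R^d)$ satisfying $\partial_tu+\div(bu)=0$ in the sense of distributions for $t>s$. Unless otherwise stated, $s=0$ and $u$ is real valued.

After a change on a negligible set of times, every solution is \emph{weakly continuous}: $t\mapsto\int u(t)\psi\,dx$ is continuous on $[s,+\infty[$ for all $\psi\in L^\infty(\R^d)$ with compact support (see \cite[Lemma~1.3.3]{Daf}). We always choose this representative. For $s\le t_1\le t_2$ it satisfies
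\begin{equation}\label{e:weak}
\int_{\R^d}u(t_2)\phi(t_2)\,dx-\int_{\R^d}u(t_1)\phi(t_1)\,dx=\int_{t_1}^{t_2}\!\!\int_{\R^d}u\,\T\phi\,dx\,dt
\end{equation}
for all $\phi\in C^\infty_c(\R^{1+d})$, and so, by mollifying $\phi$, for all Lipschitz $\phi$ with compact support. \emph{Strong continuity} means continuity of $t\mapsto u(t)$ in $L^1_\loc(\R^d)$. For locally bounded functions this is the same as continuity in $L^2_\loc(\R^d)$.

\section{Well-posedness of the continuity equation}\label{s:main}

We prove one lemma for uniqueness and one for existence, and we combine them in Theorem~\ref{t:main}. Only the first lemma involves $BV$ regularity.

\subsection{A renormalization lemma for squares}

\begin{lemma}\label{l:square}
Let $\Omega\subset\R^n$ be open, $V\in BV_\loc(\Omega;\R^n)$ and $\lambda\in L^\infty_\loc(\Omega)$. If $\div V=0$ and $\div(\lambda V)=0$, then $\div(\lambda^2V)=0$.
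\end{lemma}

\begin{proof}
The statement is local, so we may assume $|\lambda|\le1$. Set $\mu:=\div(\lambda^2V)$ and let $DV=M|DV|$ be the polar decomposition. For $|DV|$-a.e.\ $x$ the matrix $M(x)$ has norm one and, since $\div V=0$, trace zero. By a \emph{kernel} we mean a nonnegative $\eta\in C^\infty_c(\R^n)$ with integral one. For a kernel $\eta$ and a matrix $A$ we put
$$
\Lambda_\eta(A):=\int_{\R^n}|\nabla\eta(\xi)\cdot A\xi|\,d\xi .
$$

{\sc Step 1.} We show that $\mu$ is a Radon measure and that
\begin{equation}\label{e:defect}
|\mu|\le\Lambda_\eta(M)\,|DV|\qquad\text{for every kernel $\eta$.}
\end{equation}
Let $\phi\in C^\infty_c(\Omega)$. For small $\eps>0$ the function $\Psi(x,y):=\phi(x)\,\eps^{-n}\eta\big((y-x)/\eps\big)$ has compact support in $\Omega\times\Omega$. Using $\div(\lambda V)=0$ once in $x$ and once in $y$, we get
$$
\iint\lambda(x)\lambda(y)\big[V(x)\cdot\nabla_x\Psi+V(y)\cdot\nabla_y\Psi\big]\,dx\,dy=0 .
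$$
With $y=x+\eps\xi$ this reads
\begin{multline}\label{e:two}
-\iint\lambda(x)\lambda(x+\eps\xi)\,\eta(\xi)\,V(x)\cdot\nabla\phi(x)\,dx\,d\xi\\
=\iint\lambda(x)\lambda(x+\eps\xi)\,\phi(x)\,\nabla\eta(\xi)\cdot\frac{V(x+\eps\xi)-V(x)}{\eps}\,dx\,d\xi .
\end{multline}
As $\eps\to0$ the left hand side tends to $\langle\mu,\phi\rangle$. On the right hand side we use, for fixed $\xi$ and $a=\nabla\eta(\xi)$, the usual bound on difference quotients
\begin{multline*}
\int|\phi(x)|\,\Big|a\cdot\frac{V(x+\eps\xi)-V(x)}{\eps}\Big|\,dx\\
\le\int_0^1\!\!\int|\phi(x-\tau\eps\xi)|\,|a\cdot M(x)\xi|\,d|DV|(x)\,d\tau .
\end{multline*}
(For smooth $V$ this is the fundamental theorem of calculus, and the general case follows by mollification.) Integrating in $\xi$ and letting $\eps\to0$ in \eqref{e:two}, we obtain
$$
|\langle\mu,\phi\rangle|\le\int|\phi|\,\Lambda_\eta(M)\,d|DV| .
$$
By the Riesz representation theorem, this is \eqref{e:defect}.

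{\sc Step 2.} We choose the kernel. Fix $T>0$ and a kernel $\kappa$. If $A$ has trace zero, then $\det e^{\tau A}=1$, so that
$$
\eta(\xi):=\frac1T\int_0^T\kappa(e^{\tau A}\xi)\,d\tau
$$
is again a kernel. It satisfies
$$
\nabla\eta(\xi)\cdot A\xi=\frac1T\int_0^T\frac{d}{d\tau}\kappa(e^{\tau A}\xi)\,d\tau=\frac{\kappa(e^{TA}\xi)-\kappa(\xi)}{T},
$$
whence $\Lambda_\eta(A)\le2/T$. Thus, as $\eta$ ranges over all kernels, the open sets $\{\Lambda_\eta<3/T\}$ cover the compact set of matrices with norm one and trace zero. Let $\eta_1,\dots,\eta_N$ give a finite subcover. By \eqref{e:defect},
$$
|\mu|\le\min_{1\le j\le N}\Lambda_{\eta_j}(M)\,|DV|\le\frac3T\,|DV| .
$$
Letting $T\to+\infty$ we conclude that $\mu=0$.
\end{proof}

\subsection{Existence of solutions attaining the datum strongly}

\begin{lemma}\label{l:exist}
Let $\rho\ge0$ be a strongly continuous solution, let $s\ge0$, and let $\bar u=\bar\lambda\rho(s)$ with $\bar\lambda\in L^\infty_\loc(\R^d)$. Then there is a solution $u$ on $[s,+\infty[$ such that:
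\begin{enumerate}
\item[(i)] $u(s)=\bar u$, and $u(t)\to\bar u$ in $L^1_\loc(\R^d)$ as $t\downarrow s$;
\item[(ii)] $|u(t)|\le m(t)\rho(t)$ for every $t\ge s$, with $m$ continuous on $[s,+\infty[\times\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s=0$. Choose a positive nondecreasing $h\in C^1(\R)$ with $|\bar\lambda(x)|\le h(|x|)$ a.e., and set
$$
m(t,x):=h(|x|+Lt),\qquad\sigma:=m\rho,\qquad w_0:=\bar u+i\sqrt{\sigma(0)^2-\bar u^2}.
$$
Then $\T m\ge0$ a.e., $\sigma$ is strongly continuous, and $|w_0|=\sigma(0)$.

Let $\phi\in C^\infty_c(\R^{1+d};\C)$. Since $\T m\ge0$ and $\big|\T|\phi|\big|\le|\T\phi|$, we have $-\T(m|\phi|)\le m|\T\phi|$ a.e. We apply \eqref{e:weak} to $\rho$ with the test function $m|\phi|$, taking $t_1=0$ and $t_2$ large. This gives
$$
\Big|\int_{\R^d}w_0\,\phi(0)\,dx\Big|\le\int_{\R^d}\sigma(0)|\phi(0)|\,dx\le\int_0^{+\infty}\!\!\int_{\R^d}|\sigma\,\T\phi|\,dx\,dt .
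$$
Hence $\sigma\T\phi\mapsto-\int w_0\,\phi(0)\,dx$ is a well defined linear functional of norm at most one on a subspace of $L^1(]0,+\infty[\times\R^d;\C)$. By the Hahn--Banach theorem it is represented by a complex valued $\theta\in L^\infty$ with $|\theta|\le1$:
$$
\int_0^{+\infty}\!\!\int_{\R^d}\theta\sigma\,\T\phi\,dx\,dt=-\int_{\R^d}w_0\,\phi(0)\,dx\qquad\text{for all $\phi$.}
$$
In other words, $w:=\theta\sigma$ is a complex valued solution with $w(0)=w_0$.

The inequality $|w(t)|\le\sigma(t)$ holds for a.e.\ $t$, and hence for every $t$ by weak continuity. So, for every ball $K\subset\R^d$,
$$
\int_K|w(t)-w_0|^2\,dx\le\int_K\Big[\sigma(t)^2-2\,{\rm Re}\big(w(t)\overline{w_0}\big)+|w_0|^2\Big]\,dx .
$$
As $t\downarrow0$ the right hand side tends to $\int_K\big[\sigma(0)^2-|w_0|^2\big]\,dx=0$. Since $b$ is real, $u:={\rm Re}\,w$ is a solution, and it satisfies (i) and (ii).
\end{proof}

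\begin{remark}
Without the imaginary part in $w_0$, the argument would only give some solution with datum $\bar u$ and $|u|\le\sigma$. For the vector field of \cite{Dep}, with $\bar u=0$ and $\sigma=1$, the oscillating solution constructed there has these properties, and it does not attain its datum strongly.
\end{remark}

\subsection{Existence and uniqueness of strongly continuous solutions}

The following is \cite[Definition~2.6]{ACFS}, in our terminology.

\begin{definition}\label{d:nearly}
The bounded vector field $b$ is \emph{locally strongly nearly incompressible}, with density $\rho$, if $\rho$ is a positive, strongly continuous solution and both $\rho$ and $1/\rho$ belong to $L^\infty_\loc([0,+\infty[\times\R^d)$.
\end{definition}

\begin{theorem}\label{t:main}
Let $b$ be locally strongly nearly incompressible with density $\rho$, and assume that $b$ and $\rho$ are of class $BV_\loc$ in $]0,+\infty[\times\R^d$. Then for every $\bar u\in L^\infty_\loc(\R^d)$ the Cauchy problem \eqref{e:cauchy} has a locally bounded solution
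$$
u\in C^0\big([0,+\infty[;L^1_\loc(\R^d)\big).
$$
It is unique in this class, and even among the locally bounded solutions which converge to $\bar u$ in $L^1_\loc(\R^d)$ as $t\downarrow0$.
\end{theorem}

This contains \cite[Theorem~2.7]{ACFS}, where it is also assumed that $t\mapsto|D\rho(t,\cdot)|(B_R)$ belongs to $L^\infty_\loc(]0,+\infty[)$ for all $R>0$.

\begin{proof}
The local lower bounds on $\rho$ hold at every time, by continuity. Thus $\bar u=\bar\lambda\rho(0)$ with $\bar\lambda$ locally bounded, and every solution has the form $\lambda\rho$ with $\lambda\in L^\infty_\loc([0,+\infty[\times\R^d)$. The field $V:=(\rho,\rho b)$ is divergence free in $\Omega:=\,]0,+\infty[\times\R^d$. It belongs to $BV_\loc(\Omega;\R^{1+d})$, because $BV_\loc\cap L^\infty_\loc$ is an algebra. Hence Lemma~\ref{l:square} says that, for locally bounded $\lambda$,
\begin{equation}\label{e:square}
\text{if $\lambda\rho$ is a solution, then so is $\lambda^2\rho$.}
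\end{equation}

{\sc Uniqueness.} By linearity it suffices to consider a solution $u=\lambda\rho$ with $u(t)\to0$ in $L^1_\loc(\R^d)$ as $t\downarrow0$. Let $z\ge0$ be the weakly continuous representative of the solution $\lambda^2\rho$. Since $z(t)=\lambda(t)u(t)$ for a.e.\ $t$ and $\lambda$ is locally bounded, we have $z(0)=0$. For $R>0$ let
\begin{equation}\label{e:cone}
\phi(t,x):=\big(R-|x|-(L+1)|t|\big)^+ .
\end{equation}
In $\Omega$ we have $\T\phi\le-1$ a.e.\ on $\{\phi>0\}$, and $\T\phi=0$ a.e.\ elsewhere. By \eqref{e:weak}, $\int_\Omega z\,\T\phi\,dx\,dt=0$, so that $z=0$ a.e.\ on $\Omega\cap\{\phi>0\}$. As $R$ is arbitrary and $u^2=\rho z$ a.e., we conclude that $u=0$.

{\sc Existence.} Let $u=\lambda\rho$ be the solution given by Lemma~\ref{l:exist} with $s=0$. We show in two steps that it is strongly continuous.

{\sc Step 1.} Fix $s>0$. By (ii) we can apply Lemma~\ref{l:exist} again, at time $s$ and with datum $u(s)$. Call $v$ the resulting solution on $[s,+\infty[$. By \eqref{e:weak}, the function equal to $u$ for $t\le s$ and to $v$ for $t\ge s$ is a solution. It attains $\bar u$ strongly, so by uniqueness it coincides with $u$. Therefore $u(t)=v(t)\to u(s)$ in $L^1_\loc(\R^d)$ as $t\downarrow s$. Thus $u$ is strongly continuous from the right at every $s\ge0$.

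{\sc Step 2.} Let $z$ be the weakly continuous representative of the solution $\lambda^2\rho$. Then
$$
u(t)^2=\rho(t)z(t)
$$
for a.e.\ $t$. The left hand side is right continuous by Step 1. The right hand side is weakly continuous, because $\rho$ is strongly continuous and both factors are locally bounded. So the identity holds for every $t$, and $u^2$ is weakly continuous, as $u$ is. For every $s\ge0$ and every ball $K$ it follows that
$$
\int_K|u(t)-u(s)|^2\,dx=\int_K\big[u(t)^2-2u(t)u(s)+u(s)^2\big]\,dx\to0
$$
as $t\to s$.
\end{proof}

The lower bound on $\rho$ served only to write data and solutions as locally bounded multiples of $\rho$, and the regularity of $b$ and $\rho$ entered only through $V$. The same proof therefore covers densities which vanish.

\begin{theorem}\label{t:vacuum}
Let $\rho\ge0$ be a strongly continuous solution such that $(\rho,\rho b)$ is of class $BV_\loc$ in $]0,+\infty[\times\R^d$, and let $\bar u=\bar\lambda\rho(0)$ with $\bar\lambda\in L^\infty_\loc(\R^d)$. Then \eqref{e:cauchy} has exactly one strongly continuous solution of the form $\lambda\rho$ with $\lambda\in L^\infty_\loc([0,+\infty[\times\R^d)$.
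\end{theorem}

\section{The comparison principle}\label{s:cons}

The construction in \cite{ACFS} also exhibits the solution as a limit of solutions of smooth problems, which ours does not. In the application to chromatography this is used to show that nonnegative data give nonnegative solutions. That fact can be obtained directly.

\begin{corol}\label{c:sign}
In the setting of Theorem~\ref{t:main}, let $u$ be the strongly continuous solution with datum $\bar u$. Then $|u|$ is the strongly continuous solution with datum $|\bar u|$. In particular, $\bar u\ge0$ implies $u\ge0$.
\end{corol}

\begin{proof}
With $V$ and $\Omega$ as above, the functions $\lambda\in L^\infty_\loc(\Omega)$ such that $\div(\lambda V)=0$ form a vector space which contains the constants and is closed under locally uniform convergence. By Lemma~\ref{l:square} and polarization it is an algebra. By the Weierstrass approximation theorem it then contains $|\lambda|$ whenever it contains $\lambda$. Hence $|u|$ is a solution, and it is strongly continuous because $u$ is. If $\bar u\ge0$, uniqueness gives $u=|u|$.
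\end{proof}

\begin{remark}
Uniqueness in Theorem~\ref{t:main} also holds for distributional solutions which are locally bounded only in the open half space $\Omega$ and attain $\bar u$ strongly. If $u$ is the difference of two of them, then $|u|$ solves the equation in $\Omega$ by the argument just given. Apply \eqref{e:weak} to $|u|$ with the test function \eqref{e:cone}, for $t_2$ large and a.e.\ $t_1>0$. Letting $t_1\downarrow0$ gives $u=0$ a.e.\ on $\Omega\cap\{\phi>0\}$.
\end{remark}

\end{document}
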